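# Absence and existence of stationary bright breathers in locally resonant granular chains with precompression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-periodic motions of a precompressed Hertzian chain with linear internal resonators, with no restriction on amplitude and with loss of contact allowed. For one resonator per bead and contact exponent $1<\alpha\le 3/2$, which includes spheres, we prove that no stationary bright breather exists at any frequency whose harmonics avoid the interior of the phonon bands. This holds for every mass ratio, resonator stiffness and precompression. It covers the band gap and the lower optical edge, where the nonlinear Schrödinger approximation is inconclusive. At fixed static load, periodic responses to strictly nonresonant boundary driving decay exponentially, uniformly in the driving amplitude. In contrast, a homogeneous chain with sufficiently many suitably tuned resonators has exact, exponentially localized stationary bright breathers; for spheres, 26 resonators per bead suffice. A construction of dark breathers shows that the frequency condition for rigidity of periodic motion is sharp.

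**Keywords:** locally resonant granular material; precompression; discrete breather; band gap; Liouville theorem

## 1 Introduction

Chains of elastic beads in Hertzian contact are a standard setting for nonlinear lattice dynamics, because a static load tunes their linear spectrum [1, 2]. Among their coherent structures are time-periodic oscillations known as discrete breathers. The strain of a *bright* breather tends to zero at infinity, whereas a *dark* breather is a hole in an oscillating background.

In diatomic chains, bright breathers bifurcate from the lower optical edge into the band gap [3, 4]. In a homogeneous precompressed chain, center manifold theory excludes small bright breathers near the band edge [5], and dark ones are found instead [6]. Without precompression, an averaging argument excludes bright breathers of every amplitude [7].

A gap can also be opened by attaching a linear resonator to each bead. Liu, James, Kevrekidis and Vainchtein studied this system without [8] and with [9] precompression. In [9] they formally derived a nonlinear Schrödinger (NLS) equation and computed traveling bright breathers and stationary dark breathers. The existence of stationary bright breathers remained undecided, because the NLS equation is defocusing at the upper band edges and loses its nonlinear term at the lower optical edge. Nonlinear resonators have since been treated by asymptotic and numerical methods [10, 11]. A small-amplitude expansion cannot settle the question, since some Fermi–Pasta–Ulam chains have large breathers and no small ones [12]. We know of no earlier result on the gap of the precompressed resonant chain that holds at all amplitudes.

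In this work we settle the question at all nonresonant frequencies for $1<\alpha\le3/2$.

- With one resonator per bead there are no stationary bright breathers (Theorem 1). Unless a harmonic equals the lower optical edge, equilibrium is in fact the only periodic solution carrying the given load.
- The gap attenuates periodic responses uniformly in the driving amplitude (Theorem 2). Such responses cannot display nonlinear supratransmission in the sense of [13].
- With sufficiently many resonators, exact stationary bright breathers exist (Theorem 3). Thus nonexistence does not follow from the Hertz law alone.

The main difficulty is that a gap frequency lies below part of the spectrum, so a harmonic of arbitrarily high order can sit at the upper optical edge. We show that, with one resonator, at most two harmonics can sit at upper band edges and the response of the others falls off at a definite rate. An inequality for two adjacent contact forces then makes a certain bounded sequence convex in the lattice index.

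The use of the conserved mean force and of its sign comes from [7]. The existence proofs adapt known tools: the variational treatment of breathers in [14, 15], Struwe's monotonicity trick in Jeanjean's form [16], the dual action principle [17], and the construction of dark states by minimization [18].

The paper is organized as follows. Sec. 2 describes the model, and Sec. 3 derives the convexity relation, with one elementary inequality deferred to the Appendix. Bright breathers are treated in Sec. 4 and dark breathers in Sec. 5. Sec. 6 lists what remains open.

## 2 The model

In the dimensionless variables of [9], the beads $u_n$ and resonators $v_n$ obey

$$
\ddot u_n=F_n-F_{n+1}-\kappa(u_n-v_n),\qquad \rho\ddot v_n=\kappa(u_n-v_n),\qquad F_n=(\delta_0+u_{n-1}-u_n)_+^\alpha, \tag{1}
$$

where $\rho,\kappa,\delta_0>0$ and $\alpha>1$. The strains $x_n=u_n-u_{n-1}$ and $y_n=v_n-v_{n-1}$ satisfy

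$$
\frac{d^2}{dt^2}(x_n+\rho y_n)=-\Delta F_n,\qquad \Big(\frac{d^2}{dt^2}+\omega_0^2\Big)(x_n-y_n)=-\Delta F_n. \tag{2}
$$

Here $\Delta F_n=F_{n+1}-2F_n+F_{n-1}$ and $\omega_0^2=\kappa(1+1/\rho)$.

With $K_2=\alpha\delta_0^{\alpha-1}$, the dispersion relation for frequency $\Omega$ and wave number $\theta\ne0$ is $L(\Omega)\sin^2(\theta/2)=1$, where

$$
L(\Omega)=\frac{4K_2}{1+\rho}\Big(\frac1{\Omega^2}+\frac{\rho}{\Omega^2-\omega_0^2}\Big).
$$

The function $L$ decreases on each side of $\omega_0$ and equals $1$ at two points $\omega_{acs}<\omega_0<\omega_{opt}$. The acoustic band is $[0,\omega_{acs}]$ and the optical band is $[\omega_0,\omega_{opt}]$. We call $\omega>0$ *nonresonant* if

$$
k\omega\notin(0,\omega_{acs})\cup(\omega_0,\omega_{opt})\qquad\text{for all integers }k\ge1. \tag{3}
$$

Band edges are allowed in (3). For the reference parameters of [9], namely $\alpha=3/2$, $\kappa=1$, $\delta_0=4/9$ and $\rho=1/3$, the nonresonant frequencies are the whole closed gap $[\sqrt2,2]$ and all $\omega\ge\sqrt6$.

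Consider a $C^2$ solution of (2) with period $2\pi/\omega$, not necessarily minimal. We regard periodic functions as functions of the phase $\omega t\in\mathbb T=\mathbb R/2\pi\mathbb Z$. We write $\langle\cdot\rangle$ for the mean and a hat for Fourier coefficients.

By (2), $\langle F_n\rangle$ is affine in $n$. Being nonnegative on $\mathbb Z$, it is constant, and we call it the *load*. A *stationary bright breather* is a nonzero periodic solution with $\|x_n\|_\infty\to0$ as $|n|\to\infty$; its load is necessarily $\delta_0^\alpha$. Any other positive load is reduced to this value by redefining $\delta_0$ and shifting the strains by a constant.

At load $\delta_0^\alpha$, put

$$
z_n=1-x_n/\delta_0,\qquad f_n=(z_n)_+^\alpha,\qquad g_n=f_n-1 .
$$

Since $f_n\ge0$ and $\langle f_n\rangle=1$, we have $|\hat f_n(k)|\le1$ at every amplitude. For $k\neq0$ and $|k|\omega\ne\omega_0$, system (2) gives

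$$
\alpha\,\hat z_n(k)=-\frac{\ell_k}{4}\,\Delta\hat f_n(k),\qquad \ell_k=L(|k|\omega). \tag{4}
$$

If $|k|\omega=\omega_0$, it gives $\Delta\hat f_n(k)=0$ instead, and we set $\ell_k=0$. Conversely, if no harmonic equals $\omega_0$, continuous functions $z_n$ satisfying (4) and $\langle f_n\rangle=1$ yield a $C^2$ solution, obtained by solving the two linear equations (2).

We use the notation

$$
\mu=\max_{k\ne0}\ell_k>0,\qquad \Lambda=\sum_{k\ne0}|\ell_k|<\infty,\qquad Q(d)=\sum_{k\ne0}\ell_k|\hat d(k)|^2 .
$$

Condition (3) is equivalent to $\mu\le1$.

## 3 A convexity relation for periodic solutions

### 3.1 Derivation of the relation

Suppose that no harmonic equals $\omega_0$, or that the corresponding coefficients $\hat f_n(k)$ vanish. Define

$$
\Phi_n=\alpha\langle(z_n-1)g_n\rangle,\qquad \phi_\alpha(f)=\alpha(f^{1/\alpha}-1)(f-1)\ge0 .
$$

Then $\Phi_n\ge\langle\phi_\alpha(f_n)\rangle$. Indeed, the two integrands agree where $z_n\ge0$, and the first is larger where $z_n<0$.

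Parseval's identity and (4) give

$$
\Phi_n=-\frac14\sum_{k\ne0}\ell_k\operatorname{Re}\big(\Delta\hat g_n(k)\,\overline{\hat g_n(k)}\big)\le\Lambda .
$$

Every complex sequence satisfies $-2\operatorname{Re}(\bar a_n\Delta a_n)=|a_{n+1}-a_n|^2+|a_n-a_{n-1}|^2-\Delta|a_n|^2$. With $d_n=(f_{n+1}-f_n)/2$, it follows that

$$
8\Phi_n=4Q(d_n)+4Q(d_{n-1})-\Delta Q(g_n).
$$

Set

$$
Y_n=2\Phi_n-Q(g_n),\qquad R_n=\tfrac12(\Phi_n+\Phi_{n+1})-Q(d_n).
$$

We obtain

$$
\Delta Y_n=4(R_n+R_{n-1}),\qquad |Y_n|\le3\Lambda . \tag{5}
$$

The rest of this section shows that $R_n\ge0$ at nonresonant frequencies.

### 3.2 Response of the harmonics

Let $\tau=\omega_0/\omega$ and $N=\lfloor\tau\rfloor+1$. Define $\lambda_{-k}=\lambda_k$ by

$$
\lambda_k=\frac1{k^2}\quad(1\le k<N),\qquad \lambda_k=\frac1{k-N+1}\quad(k\ge N). \tag{6}
$$

**Lemma 1.** *For all $k\ne0$ we have $\ell_k\le\mu\lambda_k$.*

*Proof.* For positive $k\ne\tau$,

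$$
\frac{\ell_k}{\mu}=\frac a{k^2}+\frac b{k^2-\tau^2}\le1
$$

with constants $a,b>0$. For $k<\tau$ the quantity $k^2\ell_k$ decreases in $k$, so $\ell_k\le\ell_1/k^2\le\mu/k^2$. The case $k=\tau$ is trivial.

Now let $k=N+j$ with $j\ge0$. From $\ell_N\le\mu$ we get $b\le(N^2-\tau^2)(1-a/N^2)$. In particular, $a<N^2$ and $b\le2N-1$. The ratio $(N^2-\tau^2)/(k^2-\tau^2)$ is nonincreasing in $\tau$, and $\tau\ge N-1$. Hence

$$
\frac{\ell_k}\mu\le\frac a{k^2}+\Big(1-\frac a{N^2}\Big)\frac{2N-1}{k^2-(N-1)^2}.
$$

Multiplying by $k^2-(N-1)^2=(j+1)(2N-1+j)$ gives

$$
(j+1)(2N-1+j)\frac{\ell_k}{\mu}\le2N-1+a(N-1)^2\Big(\frac1{N^2}-\frac1{k^2}\Big)\le 2N-1+\frac{2a(N-1)^2}{N^3}\,j .
$$

It remains to check that $2a(N-1)^2\le N^3$. This is clear for $N=1$, and it follows from $a<4$ for $N=2$. For $N\ge3$, the bound $\ell_1\le\mu$ gives

$$
a\le1+\frac b{\tau^2-1}\le1+\frac{2N-1}{N(N-2)}\le\frac83,
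$$

while $(N-1)^2/N^3\le4/27$. ∎

### 3.3 An inequality for two adjacent contacts

The following pointwise bound is proved in the Appendix.

**Lemma 2.** *For $f,h\ge0$ and $w\in\mathbb R$,*

$$
w(f-h)\le\tfrac12\big(\phi_{3/2}(f)+\phi_{3/2}(h)\big)+w^2+\tfrac49(|w|-4)_+^3,
$$

*and the inequality is strict if $w\neq0$.*

**Proposition 1.** *Let $1<\alpha\le3/2$ and $N\ge1$. Let $f,h\in C(\mathbb T)$ be nonnegative with mean one, and put $d=(f-h)/2$. Then*

$$
\sum_{k\ne0}\lambda_k|\hat d(k)|^2\le\tfrac12\langle\phi_\alpha(f)+\phi_\alpha(h)\rangle, \tag{7}
$$

*with equality only if $f=h=1$.*

*Proof.* First let $\alpha=3/2$, and denote the left side of (7) by $A$. Let $w$ be the real function with mean zero and $\hat w(k)=\lambda_k\hat d(k)$. It is continuous because $\lambda$ and $\hat d$ are square summable. We have

$$
\langle wd\rangle=A,\qquad \langle w^2\rangle=A-B,\qquad B:=\sum_{k\ne0}\lambda_k(1-\lambda_k)|\hat d(k)|^2\ge0 .
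$$

Write $w=w_1+w_2$, where $w_1$ contains the harmonics $\pm1$ and $\pm N$. These are exactly the harmonics with $\lambda_k=1$. Since $|\hat d(k)|\le1$, we have $|w_1|\le4$, and therefore $(|w|-4)_+\le|w_2|$.

Let $\sum'$ run over the remaining harmonics. The Hausdorff–Young and Cauchy–Schwarz inequalities give

$$
\langle|w_2|^3\rangle\le\Big({\sum}'(\lambda_k|\hat d(k)|)^{3/2}\Big)^2\le B\,{\sum}'\frac{\lambda_k^2|\hat d(k)|}{1-\lambda_k}\le SB,
$$

where, independently of $N$,

$$
S=2\sum_{k\ge2}\frac1{k^2(k^2-1)}+2\sum_{j\ge2}\frac1{j(j-1)}=\frac{11}2-\frac{\pi^2}3<\frac94 .
$$

Averaging Lemma 2 now yields

$$
2A\le\tfrac12\langle\phi_{3/2}(f)+\phi_{3/2}(h)\rangle+A-B+\tfrac49SB,
$$

which implies (7). The inequality is strict if $w\not\equiv0$. If $w\equiv0$, then $A=0$, and equality forces $f=h=1$.

For $\alpha<3/2$, put $\gamma=3(1-1/\alpha)\in(0,1)$. Bernoulli's inequality $(1+s)^\gamma\le1+\gamma s$ gives, for $g\ge-1$,

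$$
\phi_\alpha(1+g)=g\int_0^g(1+s)^{-\gamma/3}ds\ \ge\ g\int_0^g(1+\gamma s)^{-1/3}ds=\gamma^{-2}\phi_{3/2}(1+\gamma g).
$$

Now apply the case already proved to $1+\gamma(f-1)$ and $1+\gamma(h-1)$. ∎

Lemma 1 and Proposition 1 together give

$$
R_n\ge\frac{1-\mu}2(\Phi_n+\Phi_{n+1}), \tag{8}
$$

with strict inequality unless $f_n=f_{n+1}=1$.

## 4 Stationary bright breathers in the granular chain

### 4.1 Nonexistence for one resonator

**Theorem 1.** *Let $1<\alpha\le3/2$ and $\rho,\kappa,\delta_0>0$, and let $\omega$ be nonresonant. Consider a $2\pi/\omega$-periodic solution of (2) on $\mathbb Z$ with load $\delta_0^\alpha$. Assume either that no harmonic of $\omega$ equals $\omega_0$, or that $\|x_n\|_\infty\to0$ as $n\to+\infty$. Then $x_n=y_n=0$ for all $n$.*

*In particular, there is no stationary bright breather of any amplitude at a nonresonant frequency.*

*Proof.* If $k\omega=\omega_0$, then $\hat f_n(k)$ is affine in $n$ and tends to zero, so it vanishes. Thus (5) holds under either assumption.

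Since $\mu\le1$, (8) gives $R_n\ge0$. Hence $Y_n$ is a bounded convex sequence on $\mathbb Z$, and so it is constant. By (5), every $R_n$ is zero. The equality case of (8) gives $f_n=1$, that is, $x_n=0$. Finally, $\ddot x_n=-\Delta F_n-\kappa(x_n-y_n)$ gives $y_n=0$. ∎

No symmetry or decay rate is assumed. Under the first assumption, not even boundedness in $n$ is required.

### 4.2 Response to boundary driving

If the displacements in a driven finite chain are periodic, averaging (1) shows that all contacts carry the same mean force. The next result assumes that this force is held at its static value.

**Theorem 2.** *Let $1<\alpha\le3/2$, and suppose that all harmonics of $\omega$ lie outside the closed bands. Define $\sigma>0$ by*

$$
\cosh2\sigma=1+\frac{1-\mu}{1+2\Lambda}.
$$

*Let a $2\pi/\omega$-periodic motion satisfy (2) for $0\le n\le m$. Let the end forces $F_{-1},F_{m+1}\ge0$ be arbitrary continuous functions of the same period, and assume $\langle F_n\rangle=\delta_0^\alpha$ for $-1\le n\le m+1$. Then*

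$$
\|x_n\|_\infty\le C\big(e^{-\sigma n}+e^{-\sigma(m-n)}\big),\qquad 0\le n\le m,
$$

*where $C$ depends neither on $m$ nor on the end forces.*

*Proof.* Here $\mu<1$. For $-1\le g\le0$ we have $\phi_\alpha(1+g)\ge g^2$. Since $g_n$ has mean zero,

$$
|\hat g_n(k)|\le\langle|g_n|\rangle=2\langle(-g_n)_+\rangle\le2\Phi_n^{1/2}. \tag{9}
$$

Thus $-Q(g_n)\le4\Lambda\Phi_n$. Lemma 1 and Proposition 1 with $h=1$ give $Q(g_n)\le2\mu\Phi_n$. Therefore

$$
2(1-\mu)\Phi_n\le Y_n\le(2+4\Lambda)\Phi_n .
$$

By (5) and (8), for $0<n<m$,

$$
\Delta Y_n\ge4(1-\mu)\Phi_n\ge2(\cosh2\sigma-1)Y_n .
$$

Also $Y_0,Y_m\le3\Lambda$. The discrete maximum principle gives $Y_n\le3\Lambda(e^{-2\sigma n}+e^{-2\sigma(m-n)})$, and $\Phi_n$ obeys the same bound up to a constant factor.

By (4) and (9), for $0<n<m$,

$$
\|z_n-\langle z_n\rangle\|_\infty\le\frac{2\Lambda}\alpha\max_{|j-n|\le1}\Phi_j^{1/2}.
$$

For $n=0$ and $n=m$ the left side is at most $\Lambda/\alpha$. Since $\langle f_n\rangle=1$, the function $z_n$ takes the value $1$. Hence $\|z_n-1\|_\infty\le2\|z_n-\langle z_n\rangle\|_\infty$, and the claim follows. ∎

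### 4.3 Existence for several resonators

The proof of Proposition 1 used the fact that only two harmonics have $\lambda_k=1$. If many harmonics respond strongly, the force can concentrate into short pulses, during which the contact is stiff.

To exploit this, we attach $J$ resonators to each bead, as in models of woodpile crystals with several bending modes [19]:

$$
\ddot u_n=F_n-F_{n+1}-\sum_{j=1}^J\kappa_j(u_n-v_{n,j}),\qquad \rho_j\ddot v_{n,j}=\kappa_j(u_n-v_{n,j}). \tag{10}
$$

**Theorem 3.** *Let $\alpha>1$, and suppose that $P=2J+2$ satisfies*

$$
\frac{P^2-1}{3P}>\frac{2\alpha^2}{\alpha+1}\bigg[\Big(\frac{2P^2+1}{3P}\Big)^{1/\alpha}-1\bigg]. \tag{11}
$$

*Then there are $\kappa_j,\rho_j>0$ and an interval of precompressions with the following property. For almost every $\delta_0$ in the interval, (10) has a nonconstant $2\pi$-periodic solution with $\|x_n\|_\infty\le Ce^{-\sigma|n|}$ for some $C,\sigma>0$. All harmonics $k\ge1$ lie outside the linear spectrum.*

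Condition (11) holds for all large $J$. For $\alpha=3/2$ and $J=26$, its left side exceeds $17.99$. Its right side is less than $1.8\,(10.95-1)=17.91$, because $(2P^2+1)/(3P)<36.01$ and $36.01^2<10.95^3$.

*Proof.* **Step 1: tuning the resonators.** Let $\nu_j^2=\kappa_j/\rho_j$, with $\nu_j$ not an integer. Eliminating the resonators gives, for $k\ne0$,

$$
M_k\hat u_n(k)=\hat F_{n+1}(k)-\hat F_n(k),\qquad M_k=k^2\Big(1-\sum_j\frac{\kappa_j}{k^2-\nu_j^2}\Big). \tag{12}
$$

The frequency $k$ belongs to the linear spectrum exactly when $0\le M_k\le4K_2$.

Choose $\nu_j^2=(2j+1)^2-\varepsilon$ and $\kappa_j=\varepsilon\big(1-(2j+1)^{-2}\big)$. As $\varepsilon\to0^+$, we have $M_k\to1$ for odd $|k|<P$, and $M_k/k^2\to1$ uniformly over all other $k\neq0$.

**Step 2: eliminating the mean strain.** For $\xi\in C(\mathbb T)$ with mean zero, let $c(\xi)$ be the unique number for which

$$
f[\xi]:=(1+c(\xi)+\xi)_+^\alpha
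$$

has mean one. Put

$$
\psi(z)=\frac1\alpha\Big(\frac{z_+^{\alpha+1}-1}{\alpha+1}-z+1\Big)\ge0,\qquad G(\xi)=\min_{c\in\mathbb R}\langle\psi(1+c+\xi)\rangle .
$$

The minimum is attained at $c(\xi)$. The functional $G$ is convex and has the subgradient $(f[\xi]-1)/\alpha$.

By monotonicity, $|c(\xi)-c(\xi')|\le\|\xi-\xi'\|_\infty$. Hence $f[\cdot]$ is Lipschitz on bounded sets, and $G$ is $C^1$. Taylor expansion at $z=1$ gives, uniformly on bounded sets,

$$
c(\xi)=O(\|\xi\|_\infty^2),\qquad f[\xi]-1=\alpha\xi+O(\|\xi\|_\infty^2),\qquad G(\xi)=\tfrac12\langle\xi^2\rangle+O(\|\xi\|_\infty^3). \tag{13}
$$

**Step 3: a pulse.** Let $f_*=\sum_{|k|<P}(1-|k|/P)e^{ikt}\ge0$ be the Fejér kernel, and let $\alpha\xi_*$ be the sum of its odd harmonics. Then

$$
\langle f_*\rangle=1,\qquad \langle f_*^2\rangle=\frac{2P^2+1}{3P},\qquad \alpha^2\langle\xi_*^2\rangle=\frac{P^2-1}{3P}.
$$

Young's inequality gives $\alpha\psi(z)\ge z(f_*-1)-\frac\alpha{\alpha+1}(f_*^{1+1/\alpha}-1)$. Jensen's inequality for the probability density $f_*$ gives $\langle f_*^{1+1/\alpha}\rangle\le\langle f_*^2\rangle^{1/\alpha}$. Using (11), we obtain

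$$
G(\xi_*)\ge\langle\xi_*^2\rangle-\frac{\langle f_*^2\rangle^{1/\alpha}-1}{\alpha+1}>\frac12\langle\xi_*^2\rangle .
$$

For small $\varepsilon$ there is therefore a nondegenerate compact interval of values $K$, slightly below $1/4$, on which

$$
4K<\min_kM_k,\qquad \frac18\sum_kM_k|\hat\xi_*(k)|^2<K\,G(\xi_*). \tag{14}
$$

Fix such an $\varepsilon$. Since $\delta_0\mapsto K_2$ is a diffeomorphism of $(0,\infty)$, we may take $K=K_2$ as the parameter.

**Step 4: a critical point.** Let $\mathcal H$ be the Hilbert space of sequences $U=(U_n)$ of real mean-zero functions with norm $\|U\|^2=\sum_{n,k}M_k|\hat U_n(k)|^2$. This norm is equivalent to that of $\ell^2(\mathbb Z;H^1(\mathbb T))$. With $\xi_n=U_{n-1}-U_n$, we thus have $\sum_n\|\xi_n\|_\infty^2\le C\|U\|^2$. By Step 2, the functional

$$
I_K(U)=\tfrac12\|U\|^2-K\sum_nG(\xi_n)
$$

is $C^1$ on $\mathcal H$.

We have $\sum_n\langle\xi_n^2\rangle\le4\|U\|^2/\min_k M_k$. By (13) and (14), $I_K(U)\ge c_0\|U\|^2-C\|U\|^3$ near zero, with $c_0>0$.

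Next take $U_n=\frac12(-1)^n\xi_*$ for $|n|\le n_0$ and $U_n=0$ otherwise. Since $-\xi_*(t)=\xi_*(t+\pi)$, we have $G(-\xi_*)=G(\xi_*)$. By (14), $I_K(U)<0$ throughout the interval if $n_0$ is large.

We now use [16, Theorem 1.1]. It concerns $C^1$ functionals $I_K=I^{(1)}-KI^{(2)}$ on a Banach space, with $I^{(2)}\ge0$, $I^{(1)}$ coercive, and $K$ in an interval of positive numbers. Suppose that, for every $K$, the mountain-pass level between two fixed points exceeds the values of $I_K$ at both points. Then for almost every $K$ there is a bounded Palais–Smale sequence at that level.

Fix such a $K$. The level is positive, and along the sequence (13) gives

$$
I_K(U)-\tfrac12I_K'(U)U\le C\sum_n\|\xi_n\|_\infty^3\le C'\sup_n\|\xi_n\|_\infty .
$$

After translations in $n$, $\|\xi_0\|_\infty$ therefore stays bounded away from zero. Pass to a weakly convergent subsequence. Since $H^1(\mathbb T)$ embeds compactly in $C(\mathbb T)$, each component converges uniformly. The limit $U$ is thus nonzero. Testing with finitely supported sequences gives

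$$
M_k\hat U_n(k)=\frac K\alpha\big(\hat f_{n+1}(k)-\hat f_n(k)\big),\qquad f_n=f[\xi_n].
$$

Put $u_n=\delta_0(U_n+b_n)$, where the constants $b_n$ satisfy $b_{n-1}-b_n=c(\xi_n)$. Then $F_n=\delta_0^\alpha f_n$ has mean $\delta_0^\alpha$, and (12) holds. Taking for $v_{n,j}$ the periodic solutions of the resonator equations gives a $C^2$ solution of (10).

**Step 5: decay.** Let $\ell_k=4K/M_k$ and $\mu=\max\ell_k<1$. Write $f_n-1=\alpha(\xi_n+r_n)$ and $a_n=\|\xi_n\|_\infty$, so that $\|r_n\|_\infty\le Ca_n^2$.

The operator $D=-\Delta/4$ has norm one on $\ell^2(\mathbb Z)$, and $\hat\xi(k)=\ell_kD\big(\hat\xi(k)+\hat r(k)\big)$. Hence

$$
\hat\xi(k)=\sum_{i\ge1}(\ell_kD)^i\,\hat r(k).
$$

The entries of $D^i$ have modulus at most one and vanish at distance greater than $i$ from the diagonal. Summing over $k$ and using $\sum_k\ell_k<\infty$, we get

$$
a_n\le C\sum_j\mu^{|n-j|}a_j^2 .
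$$

Choose $\sigma>0$ with $\mu e^\sigma<1$, and set $p_n=\min(e^{\sigma|n|},R)$ with $R\ge1$. Since $p_n\le e^{\sigma|n-j|}p_j$, we have $\sup_n p_na_n\le C'\sup_j p_ja_j^2$, with $C'$ independent of $R$. Outside a finite set, $C'a_j\le1/2$. It follows that $\sup_n p_na_n$ is bounded independently of $R$.

Letting $R\to\infty$ and using $x_n=-\delta_0(c(\xi_n)+\xi_n)$ completes the proof. ∎

## 5 Dark breather solutions in the granular chain

We return to one resonator and show that Theorem 1 fails for nonlocalized solutions as soon as a harmonic enters a band.

**Theorem 4.** *Let $\alpha>1$. Suppose that some harmonic of $\omega$ lies in an open band and none equals $\omega_0$. Then (1) has a $2\pi/\omega$-periodic solution with load $\delta_0^\alpha$ and with $u_{-n}=-u_n$, $v_{-n}=-v_n$, so that the central bead is at rest. As $|n|\to\infty$, the pair $(f_n,f_{n+1})$ approaches a compact set $\mathcal G\subset C(\mathbb T)^2$ consisting of force profiles of nontrivial solutions of spatial period two.*

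*Proof.* On $\mathcal C=\{f\in L^{1+1/\alpha}(\mathbb T):f\ge0,\ \langle f\rangle=1\}$ define

$$
W(f)=\frac{\alpha^2}{\alpha+1}\big(\langle f^{1+1/\alpha}\rangle-1\big)\ge0,\qquad E(f,h)=W(f)+W(h)-Q\Big(\frac{f-h}2\Big).
$$

The last term is bounded by $\Lambda$ in modulus and is weakly sequentially continuous, by dominated convergence. Hence $E$ attains its minimum $e$. Let $\mathcal G$ be the set of minimizers.

Some $\ell_k$ exceeds $1$, and

$$
E(1+\varepsilon\cos kt,\,1-\varepsilon\cos kt)=\tfrac12(1-\ell_k)\varepsilon^2+o(\varepsilon^2).
$$

Thus $e<0$, and $f\ne h$ on $\mathcal G$.

Now minimize

$$
\mathcal A=W(f_1)+\sum_{n\ge1}\big(E(f_n,f_{n+1})-e\big)
$$

over sequences in $\mathcal C$. The functional is finite on the alternating sequence built from an element of $\mathcal G$. Its terms are nonnegative and weakly lower semicontinuous, and $W(f_n)\le\mathcal A+e+\Lambda$. A diagonal argument and Fatou's lemma give a minimizer.

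Extend the minimizer by $f_{1-n}=f_n$. Define continuous mean-zero functions $\xi_n$ by $\alpha\hat\xi_n(k)=-\frac14\ell_k\Delta\hat f_n(k)$. For $n\ge1$, vary $f_n$ along a segment in $\mathcal C$ and use the convexity of $W$. This shows that $f_n$ minimizes $W(f)-\alpha\langle\xi_nf\rangle$ on $\mathcal C$.

The unique minimizer of that functional is $f[\xi_n]$, defined in Step 2 above. Indeed, $f[\xi_n]$ has mean one and minimizes $\frac{\alpha}{\alpha+1}f^{1+1/\alpha}-(1+c(\xi_n)+\xi_n)f$ pointwise over $f\ge0$. Therefore $z_n=1+c(\xi_n)+\xi_n$ solves (4) for all $n$. Since $F_0=F_1$, setting $u_0=v_0=0$ and summing the strains gives the required solution of (1).

The same variation shows that each element of $\mathcal G$ generates a solution of spatial period two. In both cases $|\hat\xi_n(k)|\le|\ell_k|/\alpha$, so all these forces lie in one compact subset of $C(\mathbb T)$. Since $E(f_n,f_{n+1})\to e$, every limit point of $(f_n,f_{n+1})$ belongs to $\mathcal G$. ∎

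If a harmonic equals $\omega_0$, then (2) has the uniform solution

$$
x_n=\bar x+\cos\omega_0t,\qquad y_n=\bar x-\rho^{-1}\cos\omega_0t,
$$

and $\bar x$ can be chosen to give the load $\delta_0^\alpha$. Combining this with Theorems 1 and 4 gives a complete criterion.

**Corollary.** *For $1<\alpha\le3/2$, system (2) has a nonzero $2\pi/\omega$-periodic solution with load $\delta_0^\alpha$ if and only if some harmonic of $\omega$ lies in $(0,\omega_{acs})\cup[\omega_0,\omega_{opt})$.*

The strongly nonlinear dark breathers computed in [9] at frequencies above $\omega_{opt}$ do not contradict this. They are normalized by their mid-range strain rather than by their load, and the corollary shows that such solutions must carry a load larger than $\delta_0^\alpha$.

## 6 Concluding remarks

For spherical beads, one linear resonator opens a band gap but creates no stationary bright breather at any nonresonant frequency or amplitude. This answers, at those frequencies, the question left open in [9], and it separates the resonant chain from the diatomic one. Sufficiently many resonators do create bright breathers.

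Several questions remain open. Theorem 1 does not treat exponents $\alpha>3/2$, nor exceptional localized solutions with a harmonic strictly inside a band. For spheres, the least number of resonators supporting a nonresonant bright breather lies between 2 and 26, and we have not determined it. In Theorem 4 we have not proved convergence to a single standing wave. Stability and traveling breathers are not addressed here.

## Appendix: Proof of Lemma 2

Write $\phi=\phi_{3/2}$. Its derivative satisfies

$$
\phi'(p^3)=\tfrac52p^2-\tfrac1p-\tfrac32,
$$

which increases from $-\infty$ to $+\infty$ for $p>0$. Define

$$
\chi(s)=\max_{f\ge0}\big[s(f-1)-\phi(f)\big],\qquad X(s)=\chi(s)+\chi(-s)-\tfrac12s^2 .
$$

With $s=2w$ we have $2w(f-h)\le\phi(f)+\phi(h)+\chi(s)+\chi(-s)$. Since $X$ is even and $X(0)=0$, it suffices to prove

$$
X(s)<\tfrac19(s-8)_+^3\qquad\text{for }s>0. \tag{15}
$$

Let $p>1>q>0$ solve $\phi'(p^3)=s$ and $\phi'(q^3)=-s$. Then $X'(s)=p^3-q^3-s$. Note that $s=8$ corresponds to $p=2$.

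**The range $0<s\le8$.** We show that $X'<0$. Put $\Sigma=p+q$ and $\Pi=pq$. Adding the equations for $p$ and $q$ shows that $\Sigma$ is the unique positive root of

$$
H(\zeta)=\tfrac52\zeta^2-\frac\zeta\Pi-5\Pi-3,
$$

and $H<0$ on $[0,\Sigma)$. Subtracting them gives $s=(p-q)\big(\frac54\Sigma+\frac1{2\Pi}\big)$. Eliminating $\Sigma^2$ by means of $H(\Sigma)=0$, we find

$$
X'(s)=\frac{p-q}{20\Pi}\Big[20\Pi^2+24\Pi-10-(25\Pi-8)\Sigma\Big]. \tag{16}
$$

Since $2\sqrt\Pi<\Sigma$, we have $H(2\sqrt\Pi)=5\Pi-2/\sqrt\Pi-3<0$. This forces $\Pi<1$. Consequently

$$
H\Big(\frac{3+\Pi}2\Big)=\frac{(\Pi-1)(5\Pi^2-5\Pi+12)}{8\Pi}<0,
$$

so $\Sigma>(3+\Pi)/2$.

If $\Pi\ge8/25$, the bracket in (16) is therefore at most $\frac12(\Pi-1)(15\Pi-4)$, which is negative.

If $\Pi<8/25$, then $q<1/3$, so $s=1/q+\frac32-\frac52q^2>4$. Since $\phi'(27/8)<4$, we have $3/2<p\le2$. On this interval

$$
p^3-s=\frac{(p-2)(2p^3-p^2-2p-1)}{2p}\le0,
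$$

because the cubic factor is positive at $3/2$ and increasing. Hence $X'\le-q^3<0$.

**The range $s>8$.** We have $\chi(8)=49/2$. At $s=8$ we also have $q<1/3$, because $\phi'(1/27)>-8$. Thus

$$
\chi(-8)=(1-q^3)\big(\tfrac{13}2+\tfrac32q^2\big)<7,
$$

and so $X(8)<-1/2$.

Let $r=s-8>0$. Then $r=\frac52(p^2-4)+\frac12-\frac1p\ge\frac52(p^2-4)$, which gives

$$
p^3\le8\Big(1+\frac r{10}\Big)^{3/2}\le8+\frac65r+\frac3{100}r^2 .
$$

It follows that $X'\le r/5+3r^2/100$. Integrating and using $r^2\le1+r^3$, we obtain

$$
X(s)<-\frac12+\frac{r^2}{10}+\frac{r^3}{100}\le-\frac25+\frac{11}{100}r^3<\frac{r^3}9 .
$$

This proves (15). ∎
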